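\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Bv}{\mathbf v}
\newcommand{\Be}{\mathbf e}
\newcommand{\Bu}{\mathbf u}
\newcommand{\hd}{\hat d}
\newcommand{\htau}{\hat\tau}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A short proof of the Breiner--Kapouleas construction of constant mean curvature surfaces}
\author{Claude}
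\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Breiner and Kapouleas which turns a flexible balanced graph in $\R^3$ into complete constant mean curvature surfaces. We solve the linearized equation on each Delaunay piece in one step, with an explicit barrier, so that no approximate or substitute kernel is needed along the pieces. The embeddedness assertion of the theorem requires an additional hypothesis when two edges or rays meet at an angle of exactly $\pi/3$. We prove it under this hypothesis and give a counterexample without it.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of constant mean curvature model soap films which enclose a fixed volume. By a CMC surface we mean a complete immersed surface in $\R^3$ with $H\equiv1$. Before the tori of Wente \cite{Wente}, the known examples of finite topology were the sphere and the surfaces of revolution of Delaunay \cite{Delaunay}. Kapouleas \cite{Kap90} then realized many topological types by fusing spheres and Delaunay pieces with small necks along a weighted graph. The flux formula of Kusner \cite{KKS} explains why this graph has to be balanced.

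In \cite{Kap90} embeddedness could be established only under strong symmetry. Breiner and Kapouleas \cite{BK} removed this restriction, using the method of \cite{Kap95} to show that the correction to the initial surface decays rapidly along the Delaunay pieces. Their proof cuts the surface into standard and transition regions and compares the spectrum of each extended standard region with that of the sphere. It then introduces, and later cancels, a substitute kernel on each of the infinitely many standard regions. The same scheme is carried to higher dimensions in \cite{BK2}.

Other methods give related surfaces. Mazzeo and Pacard \cite{MP} attached half Delaunay surfaces to a minimal surface, and Mazzeo, Pacard and Pollack \cite{MPP} attached them to a nondegenerate CMC surface. End-to-end gluing \cite{JP} joins surfaces along very long Delaunay pieces, whereas the edges here have a fixed number of periods. Traizet treated graphs with one vertex \cite{Tr1} and planar graphs \cite{Tr3} by loop group methods, and general graphs in a longer unpublished paper \cite{Tr2}. Kleene \cite{Kleene} obtained further embedded examples by matching Cauchy data.

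In this paper we prove the main theorem of \cite{BK} again, for the same graphs and the same initial surfaces. The correction has size $O(\tau)$ in place of $\tau^{15/16}$, where $\tau$ is the scale of the necks. From analysis we use only Schauder estimates, the Fredholm alternative on the round sphere, and Schauder's fixed point theorem \cite{GT}. No result of \cite{BK} is used.

The existence assertion of \cite[Theorem 7.1]{BK} is proved in full. The embeddedness assertion cannot be, because it is false in one borderline case. It allows two edges or rays to meet at an angle of exactly $\pi/3$, so that two of the limiting spheres touch. The Delaunay period exceeds $2$ by an amount of order $\tau|\log\tau|$, which pushes these spheres apart. However, the edges turn by the same order, and this can push them together. We compute the net effect, which we call the \emph{gap}. The surface is embedded if all angles exceed $\pi/3$ (the hypothesis used in \cite{Tr2,Tr3}), and more generally if all gaps are positive. The gap is positive for two sides of a triangle, and for trees with the natural family of deformations. The surface is not embedded if some gap is negative, and Appendix \ref{app:example} shows that this occurs. We do not decide the case of a zero gap.

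\subsection*{The graph and the parameters}
We place a unit sphere at each vertex of the graph and a Delaunay piece along each edge and ray. As in \cite{BK} there are two parameters. The \emph{unbalancing} $\hd$ prescribes the total force at each vertex. The \emph{dislocation} $\zeta$ translates each Delaunay piece relative to the spheres it is attached to.

\subsection*{The linearized equation}
In conformal coordinates the Jacobi operator of a Delaunay surface is $\partial_s^2+\partial_\theta^2+q(s)$ with $0<q\le3$. We invert it with weight $e^{-\gamma s}$, $\gamma\in(1,2)$, imposing no condition where the piece meets a sphere. The Fourier modes $0$ and $1$ grow at most like $e^{|s|}$, so they can be integrated from the middle of an edge or from infinity. The other modes obey a maximum principle. What remains is an error supported on the vertex spheres, where we invert $\Delta+2$. The solution there fails to decay only because of its $1$-jet at each attachment. This jet is that of a translation, and so it determines $\zeta$.

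\subsection*{Balancing and the fixed point}
The kernel of $\Delta+2$ leaves one obstruction in $\R^3$ at each vertex. We never estimate it precisely. Instead we choose $\hd$ to make the flux around each vertex vanish, and the obstruction then vanishes too. One application of the fixed point theorem finds $\hd$ and the correction together.

Several of these ideas have earlier sources. Mazzeo and Pacard \cite{MP} inverted the Jacobi operator of a half Delaunay surface for the same weights, uniformly in the neck size, treating the low modes separately. Lemma \ref{cyl} is a version of their result which also covers finite pieces. Trading translations for decay is the geometric principle of \cite{Kap95,BK}, and it also underlies the deficiency spaces of \cite{KMP,MPP}. The use of the flux formula on the final surface appears in \cite{BK2}. Our contribution is the direct proof of Lemma \ref{cyl}, the resulting short construction, and the analysis of the angle $\pi/3$.

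\subsection*{Outline of the paper}
Sections \ref{sec:graphs}--\ref{sec:initial} describe the graphs, the Delaunay surfaces and the initial surfaces. Section \ref{sec:linear} treats the linearized equation, Section \ref{sec:balancing} treats balancing, and Section \ref{sec:main} contains the main theorem. Appendix \ref{app:quad} gives the quadratic estimate and Appendix \ref{app:example} the counterexample.

\subsection*{Notation and conventions}
The unit sphere with its outward normal $N$ has $H=1$, so $\Delta X=-2HN$ for an immersion $X$. We write $X_f=X+fN$, with mean curvature $H_f$ and normal $N_f$. We fix a smooth nondecreasing function $\psi$ equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$, and set $\psi_c(t)=\psi(t-c)$. For unit vectors $\mathbf x\ne-\mathbf y$, $\sR[\mathbf x,\mathbf y]$ is the smallest rotation taking $\mathbf x$ to $\mathbf y$. We set $\sS=\operatorname{diag}(-1,1,1)$. The parameter $\tau$ is always as small as needed. Constants $c$, $C$ and those implicit in $O(\cdot)$ are independent of $\tau$, $\hd$ and $\zeta$. References to \cite{BK} are to the arXiv version of October 2012.

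\section{Finite Graphs}\label{sec:graphs}

The first three definitions are those of \cite{BK}.

\begin{definition}
A \emph{finite graph} $\Gamma$ consists of finitely many points of $\R^3$ (vertices), segments joining them (edges), and half-lines issuing from them (rays), with a weight $\htau(e)\ne0$ for each edge or ray $e$. Let $E_p$ be the set of edges and rays with endpoint $p$. A pair $[p,e]$ with $e\in E_p$ is an \emph{attachment}, and $\Bv_{e,p}$ is the unit vector pointing from $p$ along $e$. For each $p$ these vectors are assumed distinct. We set
\[
\hd_\Gamma(p)=\sum_{e\in E_p}\htau(e)\Bv_{e,p}.
\]
The graph is \emph{balanced} if $\hd_\Gamma=0$. It is \emph{central} if in addition each edge $e$ has length $2l(e)$ with $l(e)$ an integer.
\end{definition}

\begin{definition}
A central graph is \emph{pre-embedded} if its weights are positive and
\begin{enumerate}
\item edges or rays with a common endpoint make an angle of at least $\pi/3$;
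\item edges or rays with no common endpoint are at distance greater than $2$;
\item no two rays have the same direction.
\end{enumerate}
\end{definition}

\subsection*{Deforming the graphs}
Below, $\hd$ assigns a vector to each vertex, $\ell$ assigns a number to each edge, and $|\cdot|$ is the maximum norm.

\begin{definition}
A central graph $\Gamma$ is \emph{flexible} if for some $\varepsilon>0$ there is a smooth family $\Gamma(\hd,\ell)$, $|\hd|,|\ell|\le\varepsilon$, of graphs with the incidence relations of $\Gamma=\Gamma(0,0)$, such that $\hd_{\Gamma(\hd,0)}=\hd$, each edge $e$ has length $2l(e)+2\ell(e)$, and the weights do not depend on $\ell$.
\end{definition}

From now on $\Gamma$ is flexible and such a family is fixed. By smoothness,
\begin{equation}\label{force}
\hd_{\Gamma(\hd,\ell)}=\hd+O(|\ell|).
\end{equation}
The map $(\hd,\ell)\mapsto(\hd_{\Gamma(\hd,\ell)},\ell)$ is a diffeomorphism near the origin. Hence for small $\sigma$ there is a unique nearby \emph{balanced} graph $\Gamma_\sigma$ in the family with $\ell(e)=\sigma\, l(e)\htau(e)$, and it depends smoothly on $\sigma$.

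\begin{definition}\label{gapdef}
A pair $e,e'\in E_p$ is \emph{tight} if it makes the angle $\pi/3$ in $\Gamma$. Let $\Bv_{e,p}(\sigma)$, $\Bv_{e',p}(\sigma)$ be its directions in $\Gamma_\sigma$ and $\alpha(\sigma)$ the angle between them. The \emph{gap} of the pair is
\[
\kappa(e,e')=\frac d{d\sigma}\Big|_{\sigma=0}\big|2(1+\sigma\htau(e))\Bv_{e,p}(\sigma)-2(1+\sigma\htau(e'))\Bv_{e',p}(\sigma)\big|
=\htau(e)+\htau(e')+\sqrt3\,\alpha'(0).
\]
\end{definition}

The last equality is the law of cosines. We call a point of an edge or ray a \emph{center} if it is at even distance from an endpoint.

\begin{lemma}\label{centers}
Let $\Gamma$ be pre-embedded.
\begin{enumerate}
\item Two distinct centers are more than $2$ apart, unless they are consecutive on an edge or ray, or are the points $p+2\Bv_{e,p}$ and $p+2\Bv_{e',p}$ for a tight pair.
\item If $e,e',e''$ form a triangle, then $\kappa(e,e')=2\htau(e'')>0$.
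\item If $\Gamma$ has no cycles, the family can be chosen so that all gaps are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Centers at distance at most $2$ which do not lie on one edge or ray have the form $p+2m\Bv_{e,p}$ and $p+2n\Bv_{e',p}$ with $m,n\ge1$. Their squared distance is at least $4((m-n)^2+mn)$, with equality only for a tight pair. This gives (1). In (2) the triangle is equilateral, say of side $2l$. The length differentiated in Definition \ref{gapdef} is then $1/l$ times the length of $e''$ in $\Gamma_\sigma$, that is, $2(1+\sigma\htau(e''))$. For (3), obtain $\Gamma(\hd,\ell)$ from $\Gamma(\hd,0)$ by changing lengths and keeping all directions. Then $\alpha$ is constant.
\end{proof}

\section{The Building Blocks}

\subsection*{Delaunay surfaces}
For small $\tau$ of either sign let $r_+=\frac12(1+\sqrt{1-4\tau})$, and define $r=r_\tau(s)$ and $k=k_\tau(s)$ by
\[
r''=(1-2\tau)r-2r^3,\quad r(0)=r_+,\quad r'(0)=0,\qquad k'=r^2+\tau,\quad k(0)=0.
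\]
Then $r'^2+k'^2=r^2$, so
\[
Y_\tau(s,\theta)=(k,r\cos\theta,r\sin\theta)
\]
is a conformal immersion with metric $r^2(ds^2+d\theta^2)$. With $y=r'/r$ its normal is $N=(-y,\frac{k'}r\cos\theta,\frac{k'}r\sin\theta)$, and its principal curvatures are $1\pm\tau/r^2$. Thus $H=1$ and
\[
L_\tau:=r^2(\Delta+|A|^2)=\partial_s^2+\partial_\theta^2+q,\qquad q=2(r^2+\tau^2/r^2).
\]
For $\tau=0$ we get the unit sphere, $Y_0=(\tanh s,\sech s\cos\theta,\sech s\sin\theta)$. By smooth dependence on parameters, $Y_\tau=Y_0+O(\tau)$ with all derivatives on compact sets.

For $\tau\ne0$ we have $r'^2=(r_+^2-r^2)(r^2-r_-^2)$ with $r_-=|\tau|/r_+$. So $r$ is even and periodic, and it decreases from $r_+$ to $r_-$ on an interval $[0,2P]$, where $4P=4P_\tau$ is the period. For $T\in4P\mathbb Z$,
\begin{equation}\label{symmetry}
q(T-s)=q(s),\qquad \sS\,Y_\tau(T-s,\theta)=Y_\tau(s,\theta)-k(T)\Be_1 .
\end{equation}

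\begin{lemma}\label{delaunay}
For small $\tau\neq0$ the following hold.
\begin{enumerate}
\item $|y|\le1$ and $r\ge\frac12e^{-|s|}$. Each derivative of $r$ and of $k$ is bounded by a constant times $r$.
\item $0<q=2-4\tau-2y^2$, \ $|q'|\le2|y|q$, \ and $\int_0^{4P}q\le C$.
\item $2P=-\log|\tau|+O(1)$ \ and \ $k(4P)=2-2\tau\log|\tau|+O(\tau)$.
\item If $\tau\to0^+$, $|s|\le2P$ and $|s|\to\infty$, then $Y_\tau(s,\theta)$ accumulates only at $\pm\Be_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $r'^2+k'^2=r^2$ and repeated differentiation of the equations give (1). They also give
\[
q=2-4\tau-2y^2,\qquad y'=\tau^2/r^2-r^2,\qquad q'=-4yy',
\]
and so $|q'|\le2|y|q$. On $[0,2P]$ substitute $r^2=r_+^2\cos^2\varphi+r_-^2\sin^2\varphi$, $0\le\varphi\le\pi/2$. Then $ds=d\varphi/r$ and $r=\cos\varphi+O(\tau)$. Hence $\int_0^{2P}r^2ds=1+O(\tau)$, and
\[
2P=\int_0^{\pi/2}\frac{\sin\varphi\,d\varphi}r+O(1)=\int_0^1\frac{dx}{\sqrt{r_-^2+(r_+^2-r_-^2)x^2}}+O(1)=-\log|\tau|+O(1).
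\]
Integrating $k'=r^2+\tau$ now gives (3). Since $y'$ has mean zero, $\int_0^{4P}q=4\int_0^{4P}r^2\le C$. Finally, (4) holds because on $[0,2P]$ the function $r$ decreases, $k$ increases to $1+o(1)$, and $Y_\tau\to Y_0$ on compact sets.
\end{proof}

\subsection*{The flux}
Let $X$ be a $C^2$ immersion of a compact surface $\Omega$. Orient $\partial\Omega$ so that $dX\times N$ points out of $\Omega$. Stokes' theorem gives $\int_\Omega2N=\int_{\partial\Omega}X\times dX$ and $\int_\Omega\Delta X=\int_{\partial\Omega}dX\times N$. Adding these yields the flux formula \cite{KKS}:
\begin{equation}\label{flux}
2\int_\Omega(1-H)N=\int_{\partial\Omega}(X-N)\times dX .
\end{equation}
On a Delaunay surface $Y_\tau-N=(k+y,-\frac\tau r\cos\theta,-\frac\tau r\sin\theta)$. The boundary of $\{s\le s_0\}$ is oriented by $-\partial_\theta$, so it contributes $2\pi\tau\Be_1$ to the right side of \eqref{flux}.

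\section{Construction of the Initial Surface}\label{sec:initial}

Let $\tau>0$ be small. The parameters are $\hd$ and a vector $\zeta_{p,e}\in\R^3$ for each attachment, subject to
\begin{equation}\label{params}
|\hd|\le\tau^{1/2},\qquad|\zeta|\le\tau^{1/2}.
\end{equation}
Let $\tau_e$ be $\tau$ times the weight of $e$ in $\Gamma(\hd,0)$. Put $T_e=4l(e)P_{\tau_e}$ for an edge and $T_e=\infty$ for a ray. These numbers do not depend on $\zeta$.

\subsection*{The abstract surface $M$}
Take a copy $\Ss^2_p$ of the unit sphere for each vertex. For each attachment fix $O_{p,e}\in O(3)$ with $O_{p,e}\Be_1=\Bv_{e,p}$. We order the endpoints $p,p'$ of each edge and require $O_{p',e}=O_{p,e}\sS$. The map $O_{p,e}Y_0(t,\theta)$ gives coordinates on $\Ss^2_p$ in which $t\to\infty$ at $\Bv_{e,p}$. Fix $a\ge2$ so that the closed caps $\{t\ge a-1\}$ are disjoint, and set $t=a-1$ outside them. Extend $r_0=\sech t$ from the punctured caps to a smooth positive function on the rest of $\Ss^2_p$, and let
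\[
\chi=r_0^{-2}g_{\Ss^2},\qquad L_0=r_0^2(\Delta_{\Ss^2}+2).
\]
On the caps $\chi=dt^2+d\theta^2$, and $L_0$ agrees with its earlier definition.

To form $M$, remove the points $\Bv_{e,p}$ belonging to rays. For each edge, remove $\{t>T_e/2\}$ from its two caps and identify points of the two boundary circles with the same $\theta$. An edge then carries a flat cylinder with coordinate $s$, where $s=t$ on the first half and $s=T_e-t$ on the second. On a ray we set $s=t$. The metric $\chi$ and the function $t$ are defined on all of $M$.

Fix $\beta\in(0,1)$ and $\gamma\in(1,2)$, and let
\[
\|f\|_j=\sup_{x\in M}e^{\gamma t(x)}\|f:C^{j,\beta}(B_x,\chi)\|,
\]
where $B_x$ is the $\chi$-ball about $x$ of a fixed small radius.

The surface $M$ depends on $\hd$ only through the lengths $T_e$. By Lemma \ref{delaunay}(3) these differ by $O(1)$ from their values $T_e^0$ at $\hd=0$. We identify all these surfaces by the maps $s\mapsto s+(T_e-T_e^0)\psi(3s/T_e^0-1)$, which depend continuously on $\hd$. The norms for different $\hd$ are then uniformly equivalent. We use those for $\hd=0$, which affects only the constants $C$.

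\subsection*{The graph $\Gamma(\hd,\ell)$}
For an edge $e$ from $p$ to $p'$ define
\[
\xi_e=k_{\tau_e}(T_e)\Be_1+\sS\zeta_{p',e}-\zeta_{p,e},\qquad 2l(e)+2\ell(e)=|\xi_e|.
\]
For a ray let $\xi_e=\Be_1$. By Lemma \ref{delaunay}(3),
\begin{equation}\label{ell}
\ell(e)=-l(e)\tau_e\log|\tau_e|+O(\tau+|\zeta|).
\end{equation}
We write $\bar p$ and $\bar\Bv_{e,p}$ for the vertices and directions of $\Gamma(\hd,\ell)$. At the endpoint $p$ of a ray, or the first endpoint $p$ of an edge, let
\[
R_{p,e}=\sR[\Bv_{e,p},\bar\Bv_{e,p}]\;O_{p,e}\;\sR[\Be_1,\xi_e/|\xi_e|]^{-1}.
\]
At the second endpoint let $R_{p',e}=R_{p,e}\sS$. Then $R_{p,e}\xi_e=\bar p'-\bar p$ for each edge, and for every attachment
\begin{equation}\label{axis}
R_{p,e}\Be_1=\bar\Bv_{e,p}+O(|\zeta|),\qquad R_{p,e}=O_{p,e}+O(\tau^{1/2}).
\end{equation}

\subsection*{The smooth initial surface}
\begin{definition}
On the part $\{t\ge a\}$ of $M$ belonging to $[p,e]$ let
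\[
X=\bar p+R_{p,e}\big(Y_0-\psi_{a+1}\zeta_{p,e}+\psi_{a+3}(Y_{\tau_e}-Y_0)\big),
\]
with all terms evaluated at $(t,\theta)$. On the rest of $\Ss^2_p$ let $X=\bar p+\Theta/|\Theta|$, where $\Theta(x)=x+\psi_{a-1}(R_{p,e}O_{p,e}^{-1}x-x)$ on the caps and $\Theta(x)=x$ elsewhere.
\end{definition}

For $t\ge a+4$ we have $X=\bar p+R_{p,e}(Y_{\tau_e}-\zeta_{p,e})$. By \eqref{symmetry} and $R_{p,e}\xi_e=\bar p'-\bar p$, the two halves of an edge lie on one Delaunay immersion. So $X$ is a smooth proper immersion, and it depends continuously on $(\hd,\zeta)$ with all derivatives on compact sets. On each fixed set $\{t\le b\}$ the map $X-\bar p$ is $O(\tau^{1/2})$-close to the identity of $\Ss^2_p$, with all derivatives.

\begin{remark}\label{same}
With $a$, $\psi$ and the frames chosen as in \cite{BK}, the surface $X(M)$ is the initial surface $M_{d,\boldsymbol\zeta}$ of that paper, where $d=\tau\hd$ and the dislocation at a second endpoint is $\sS\zeta_{p',e}$. The two parametrizations differ by a diffeomorphism which, together with its inverse, has uniformly bounded derivatives in the metric $\chi$.
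\end{remark}

\subsection*{The mean curvature}
On $M$ let $r=r_0+\psi_{a+3}(r_{\tau_e}-r_0)$, and define
\[
\cN(f)=2r^2(1-H_f),\qquad\cL=r^2(\Delta+|A|^2),
\]
where $\Delta$ and $A$ belong to $X$. Then $\cL$ is the linearization of $\cN$ at $0$. It equals $L_{\tau_e}$ for $t\ge a+4$. On each fixed set $\{t\le b\}$ its coefficients differ from those of $L_0$ by $O(\tau^{1/2})$, with all derivatives. We also let
\[
\cD\zeta=L_0(\psi_{a+1}\,\zeta_{p,e}\cdot Y_0)\quad\text{on the cap of }[p,e],
\]
and $\cD\zeta=0$ off the caps. This function is supported in $\{a+1\le t\le a+2\}$, because $L_0$ annihilates the components of $Y_0$.

\begin{prop}\label{nonlinear}
If \eqref{params} holds and $\|f\|_2\le\tau^{1/2}$, then $X_f$ is a complete proper immersion and
\[
\|\cN(f)-\cL f+\cD\zeta\|_0\le C\tau .
\]
\end{prop}

This is Taylor's formula after rescaling. The details are in Appendix \ref{app:quad}.

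\section{The linearized equation}\label{sec:linear}

In this section we assume $\gamma\in(7/4,2)$.

\subsection*{The linear equation on a Delaunay piece}
\begin{lemma}\label{cyl}
Let $\tau\ne0$ be small, let $T$ be a positive multiple of $4P_\tau$ or $\infty$, and let $t=\min(s,T-s)$. There is a linear map which assigns to each H\"older continuous function $h$ on $[0,T]\times\Ss^1$ with $|h|\le e^{-\gamma t}$ a solution of
\[
L_\tau u=h,\qquad|u|\le Ce^{-\gamma t},
\]
where $C$ depends only on $\gamma$. For fixed $T/P_\tau$, the solution depends continuously on $(\tau,h)$ with respect to locally uniform convergence.
\end{lemma}

\begin{proof}
Expand $h$ in a real Fourier series in $\theta$. A coefficient $h_m$ of frequency $m\ge0$ satisfies $|h_m|\le2e^{-\gamma t}$, and we must solve $u_m''+(q-m^2)u_m=h_m$. Recall that $0<q\le3$.

\emph{The modes $m=0,1$.} Let $G(\cdot,s')$ solve the homogeneous equation with value $0$ and derivative $-1$ at $s'$. Since $|1+m^2-q|\le2$, we have
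\[
|\partial_s(G^2+G_s^2)|=2|1+m^2-q|\,|GG_s|\le2(G^2+G_s^2).
\]
Hence $|G|,|G_s|\le e^{|s-s'|}$. So
\[
u_m(s)=\int_s^{T/2}G(s,s')h_m(s')\,ds'
\]
is a solution, and $|u_m|\le2\int_t^\infty e^{t'-t}e^{-\gamma t'}dt'=\frac2{\gamma-1}e^{-\gamma t}$.

\emph{The modes $m\ge2$.} Let $\bar q$ be the mean of $q$ over a period, let $\tilde\gamma=\gamma+\bar q$, and set
\[
\phi(s)=\exp\Big(-\gamma s+\int_0^s(q-\bar q)\Big).
\]
By Lemma \ref{delaunay}(2),(3), $\bar q\to0$ as $\tau\to0$, and the integral is periodic and uniformly bounded. Thus $\phi$ is uniformly comparable to $e^{-\gamma s}$. By Lemma \ref{delaunay}(2) again, $q+2|y|=2-4\tau+2|y|-2y^2\le\frac52-4\tau$, and therefore
\[
\frac{\phi''}\phi+q=(q-\tilde\gamma)^2+q'+q\le\tilde\gamma^2+q\,(q+2|y|+1-2\tilde\gamma)\le\tilde\gamma^2 .
\]
The last step uses $\gamma>7/4$. Put $\Phi(s)=\phi(s)+\phi(T-s)$, omitting the second term if $T=\infty$. Then $\Phi$ is comparable to $e^{-\gamma t}$. Since $q(T-s)=q(s)$ and $\tilde\gamma\le(\gamma+2)/2<2$,
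\[
\Phi''+(q-m^2)\Phi\le-cm^2\Phi .
\]
As $m^2-q\ge1$, there is a unique solution $u_m$ vanishing at $0$ and $T$, and the maximum principle gives $|u_m|\le Cm^{-2}\Phi$. If $T=\infty$ we take the limit of the solutions on $[0,n]$. It satisfies the same bound and is the only bounded solution vanishing at $0$.

The Fourier series with coefficients $u_m$ converges uniformly to a weak solution $u$ with $|u|\le Ce^{-\gamma t}$. By elliptic regularity it is a classical solution in the interior. Each $u_m$ depends continuously on $(\tau,h)$, by dominated convergence for $m\le1$ and by uniqueness for $m\ge2$. Hence so does $u$.
\end{proof}

\subsection*{Solving the linearized equation globally}
Given a vector $\lambda_p\in\R^3$ for each vertex, define
\[
\cW\lambda(x)=r_0^2\,(1-\psi_{a+1})\,\lambda_p\cdot x\qquad\text{for }x\in\Ss^2_p .
\]
This function is supported in $\{t\le a+2\}$, where $r=r_0$.

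\begin{prop}\label{linear}
For each $|\hd|\le\tau^{1/2}$ there is a linear map $h\mapsto(f,\zeta,\lambda)$, defined on functions on $M$ with $\|h\|_0<\infty$, with the following properties.
\begin{enumerate}
\item $\|f\|_2+|\zeta|+|\lambda|\le C\|h\|_0$.
\item If $|\zeta|\le\tau^{1/2}$ and $\cL$ is the operator for the parameters $(\hd,\zeta)$, then
\[
\|\cL f-\cD\zeta+\cW\lambda-h\|_0\le\tfrac12\|h\|_0 .
\]
\item If $\hd$ converges, and $h$ converges uniformly with $\|h\|_0$ bounded, then $\zeta$ and $\lambda$ converge and $f$ converges in $C^2_{\mathrm{loc}}$, to the values at the limit.
\end{enumerate}
\end{prop}

\begin{proof}
On each edge or ray solve $L_{\tau_e}u_e=\psi_{a+4}h$ by Lemma \ref{cyl}, extending the right side by zero to $[0,T_e]\times\Ss^1$. Let $u=\psi_{a+4}u_e$ on these cylinders and $u=0$ elsewhere. Interior Schauder estimates give $\|u\|_2\le C\|h\|_0$. On the support of $u$ we have $\cL=L_{\tau_e}$ for every $\zeta$. So $\tilde h=h-\cL u$ does not depend on $\zeta$, it vanishes for $t\ge a+5$, and $\|\tilde h\|_0\le C\|h\|_0$.

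We regard $\tilde h$ as a function on the spheres $\Ss^2_p$. The kernel of $\Delta_{\Ss^2}+2$ consists of the linear functions, and the matrix $\int(1-\psi_{a+1})x_ix_j$ is positive definite. So there is a unique $\lambda$ for which $r_0^{-2}(\tilde h-\cW\lambda)$ is orthogonal to the kernel on each sphere. There is then a unique $v$ orthogonal to the kernel with
\[
L_0v=\tilde h-\cW\lambda,\qquad|\lambda|+\|v:C^{2,\beta}(\Ss^2_p)\|\le C\|h\|_0 .
\]

A linear function on the sphere is uniquely determined by its value and gradient at a point, and these can be arbitrary. Define $\zeta_{p,e}$ by requiring that $v+\zeta_{p,e}\cdot Y_0$ vanish together with its gradient at the center of the cap of $[p,e]$. Let $w=v+\psi_{a+1}\,\zeta_{p,e}\cdot Y_0$. Then $|\zeta|\le C\|h\|_0$ and
\[
L_0w=\tilde h-\cW\lambda+\cD\zeta,\qquad\|w:C^{2,\beta}(B_x,\chi)\|\le Ce^{-2t(x)}\|h\|_0 .
\]
The estimate holds because the distance to the center of the cap is comparable to $e^{-t}$.

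Let $b\ge a+5$ be a constant and put $f=u+(1-\psi_b)w$. This satisfies (1), with $C$ independent of $b$, and
\[
\cL f-\cD\zeta+\cW\lambda-h=-L_0(\psi_bw)+(\cL-L_0)\big((1-\psi_b)w\big).
\]
Since $L_0w=0$ for $t\ge b$, the first term on the right is supported in $\{b\le t\le b+1\}$. Its norm is at most $Ce^{-(2-\gamma)b}\|h\|_0$, again with $C$ independent of $b$. The second term has norm at most $C(b)\tau^{1/2}\|h\|_0$. We fix $b$ large and then take $\tau$ small to obtain (2).

For (3), Lemma \ref{cyl} and the uniform $C^{2,\beta}$ bound show that $u$ converges in $C^2_{\mathrm{loc}}$. So $\tilde h$ converges uniformly and $\lambda$ converges. By compactness and uniqueness $v$ converges in $C^2$, and the rest follows.
\end{proof}

\section{Balancing}\label{sec:balancing}

Let $\Omega_p\subset M$ be the region around the vertex $p$ bounded by the first necks $\{t=2P_{\tau_e}\}$, $e\in E_p$. Define
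\[
F(p)=\frac1{\pi\tau}\int_{\Omega_p}(1-H_f)N_f\,dA_f ,
\]
where $dA_f$ is the area element of $X_f$.

\begin{prop}\label{balance}
Assume \eqref{params} and $\|f\|_2\le\tau^{1/2}$.
\begin{enumerate}
\item $F=\hd_{\Gamma(\hd,\ell)}+O(|\zeta|+\|f\|_2)$.
\item If $F=0$ and $\cN(f)=-\cW\lambda$ for some $\lambda$, then $\lambda=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply \eqref{flux} to $X_f$ on $\Omega_p$. For $f=0$ the boundary circle on $e$ contributes $2\pi\tau_eR_{p,e}\Be_1$. On this circle $e^{-\gamma t}\le C\tau$, so $\delta:=\max(|f|+|df|_\chi)\le C\tau\|f\|_2$. Passing from $X$ to $X_f$ changes $X$ and $\partial_\theta X$ by $O(\delta)$ and changes $N$ by $O(\delta/r)$, while $|\partial_\theta X|=r$. So the contribution changes by $O(\delta)$. Now (1) follows from \eqref{axis}.

In (2) we have $2(H_f-1)=(1-\psi_{a+1})\lambda_p\cdot x$ on $\Omega_p$. Where this is nonzero, $N_f=x+o(1)$ and $dA_f$ is close to the area element of the sphere. Thus
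\[
0=-2\pi\tau\,\lambda_p\cdot F(p)=\int_{\Omega_p}(1-\psi_{a+1})(\lambda_p\cdot x)(\lambda_p\cdot N_f)\,dA_f\ge c|\lambda_p|^2 .\qedhere
\]
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{theorem}\label{main}
Let $\Gamma$ be a flexible central graph, $\beta\in(0,1)$ and $\gamma\in(1,2)$. There are $\underline C,\tau'>0$ such that for each $\tau\in(0,\tau')$ there exist $\hd$, $\zeta$ and $f\in C^\infty(M)$ with
\[
|\zeta|+\|f\|_2\le\underline C\tau,\qquad|\hd|\le\underline C\tau|\log\tau|,
\]
for which $X_f$ is a complete proper immersion with mean curvature $1$.

Suppose in addition that $\Gamma$ is pre-embedded. If every tight pair has positive gap, in particular if there is no tight pair, then $X_f$ is an embedding. If some tight pair has negative gap, then it is not.
\end{theorem}

\begin{proof}[Proof of existence]
The norms increase with $\gamma$, so we may assume $\gamma>7/4$. Let
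\[
\mathcal B=\{(h,\hd):\ \|h\|_0\le\tau^{3/4},\ |\hd|\le\tau^{1/2}\},
\]
with the topology of uniform convergence. This set is convex. It is compact by the Arzel\`a--Ascoli theorem and the decay of the weight.

Given $(h,\hd)\in\mathcal B$, take $(f,\zeta,\lambda)$ from Proposition \ref{linear}. Then $\|f\|_2,|\zeta|\le\tau^{1/2}$. Form the initial surface with parameters $(\hd,\zeta)$, and set
\[
\mathcal J(h,\hd)=(h',\hd')=\big(h-\cN(f)-\cW\lambda,\ \hd-F\big).
\]
Propositions \ref{nonlinear} and \ref{linear} bound $h'$, and Proposition \ref{balance}(1) with \eqref{force} and \eqref{ell} bounds $\hd'$:
\begin{equation}\label{selfmap}
\|h'\|_0\le\tfrac12\|h\|_0+C\tau,\qquad|\hd'|\le C(\tau|\log\tau|+\|h\|_0).
\end{equation}
So $\mathcal J$ maps $\mathcal B$ to itself. It is continuous by Proposition \ref{linear}(3), since locally uniform convergence implies uniform convergence on $\mathcal B$.

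A continuous map of a compact convex subset of a Banach space to itself has a fixed point \cite[Theorem 11.1]{GT}. At a fixed point of $\mathcal J$ we have $\cN(f)=-\cW\lambda$ and $F=0$. Proposition \ref{balance}(2) gives $\lambda=0$, and so $H_f\equiv1$. By \eqref{selfmap}, $\|h\|_0\le C\tau$, which yields the stated bounds. The function $f$ is smooth by elliptic regularity.
\end{proof}

For later use we note that $F=0$ and Proposition \ref{balance}(1) also give
\begin{equation}\label{almost}
\hd_{\Gamma(\hd,\ell)}=O(\tau).
\end{equation}

\begin{proof}[Proof of the statements on embeddedness]
Now every $\tau_e$ is positive. We cover $M$ by \emph{pieces} of two kinds: the \emph{core} $K_p=\{t\le a+5\}$ of each vertex, and the \emph{tube} $Z_e=\{t\ge a+4\}$ of each edge or ray.

\emph{Step 1: $X_f$ is injective on $K_p\cup Z_e$ whenever $e\in E_p$.}
On $K_p$ the map $X_f-\bar p$ is $C^1$-close to the identity, and so it is injective. On $Z_e$, with $s$ measured from $p$, it is given up to an isometry by
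\[
X_f=\big(k-fy,\ (r+fk'/r)\cos\theta,\ (r+fk'/r)\sin\theta\big).
\]
Here $|f|+|\partial_sf|\le C\tau e^{-t}\le C\tau r$. Hence $r+fk'/r>0$. Since $r^2+\tau_e\ge2\sqrt{\tau_e}\,r$ and $y,y'$ are bounded,
\[
\partial_s(k-fy)\ge r^2+\tau_e-C\tau r>0 .
\]
So different meridians lie in different half-planes, and the height along the axis increases on each of them. Thus $X_f$ is injective on $Z_e$. The height above $\bar p$ is at least $\tanh(a+5)-o(1)$ on $Z_e\setminus K_p$, and at most $\tanh(a+4)+o(1)$ on $K_p\setminus Z_e$. This completes the step.

\emph{Step 2: only tight pairs can cause double points.}
Suppose that along a sequence $\tau\to0$ there are points $x\ne x'$ with $X_f(x)=X_f(x')$. Passing to a subsequence, they lie in two fixed pieces. By Step 1 these are different, and they are not a core and an adjacent tube. Each tube stays within distance $2$ of its edge or ray in $\Gamma(\hd,\ell)$, and the rays of $\Gamma$ have distinct directions. So $X_f(x)$ remains bounded, and we may assume that it converges to a point $z$.

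By Lemma \ref{delaunay}(3),(4), the point $z$ lies on the unit sphere about a center $c$ belonging to the piece of $x$. If this piece is $K_p$, then $c=p$ and $z$ is outside the open caps $\{t>a+5\}$. If it is $Z_e$, then $c\in e$, and when $c$ is a vertex, $z$ lies in the closed cap $\{t\ge a+4\}$ of $e$. Define $c'$ from $x'$ in the same way. Edges and rays meet only at common endpoints, and the caps at a vertex are disjoint. So $c=c'$ is impossible. If $c$ and $c'$ were consecutive on some $e$, then $z$ would be their midpoint and both pieces would be $Z_e$, which is also impossible.

By Lemma \ref{centers}(1), therefore, $c=p+2\Bv_{e,p}$ and $c'=p+2\Bv_{e',p}$ for a tight pair, and $z$ is their midpoint. Since $c$ and $c'$ are not consecutive, $z$ is not the limit of a neck of either sphere. By Lemma \ref{delaunay}(4), each of $x,x'$ stays at bounded $\chi$-distance from a core or from a circle where $r=r_+$. On such sets the surface is within $O(\tau)$ of a unit sphere. By \eqref{axis}, the relevant unit spheres are centered, up to $O(\tau)$, at
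\[
\bar c=\bar p+k_{\tau_e}(4P_{\tau_e})\bar\Bv_{e,p},\qquad
\bar c'=\bar p+k_{\tau_{e'}}(4P_{\tau_{e'}})\bar\Bv_{e',p}.
\]
A double point thus forces $|\bar c-\bar c'|\le2+O(\tau)$.

\emph{Step 3: the distance $|\bar c-\bar c'|$.}
Let $\sigma=\tau|\log\tau|$. Since $\hd=O(\sigma)$ and $\zeta=O(\tau)$, Lemma \ref{delaunay}(3) and \eqref{ell} give, for all edges and rays and for all edges respectively,
\[
k_{\tau_e}(4P_{\tau_e})=2(1+\sigma\htau(e))+O(\tau),\qquad\ell(e)=\sigma\,l(e)\htau(e)+O(\tau).
\]
Together with \eqref{almost}, this shows that the parameters of $\Gamma(\hd,\ell)$ are within $O(\tau)$ of those of $\Gamma_\sigma$. So for every tight pair
\begin{equation}\label{gap}
|\bar c-\bar c'|=2+\kappa(e,e')\,\tau|\log\tau|+O(\tau).
\end{equation}
If all gaps are positive, this contradicts Step 2. Then $X_f$ is an injective proper immersion, and hence an embedding.

\emph{Step 4: a negative gap.}
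If $\kappa(e,e')<0$, then $c$ and $c'$ are not consecutive, by Lemma \ref{centers}(2). Near their midpoint the surface therefore has two sheets, which are $C^1$-close to the unit spheres about $\bar c$ and $\bar c'$ and lie within $O(\tau)$ of them. Write the sheets as graphs over a small fixed disk about the midpoint of $\bar c\bar c'$, in the plane orthogonal to this segment. Their signed separation is positive on the boundary of the disk. By \eqref{gap} it is negative at the center. So the sheets meet.
\end{proof}

It remains to compare our norm with the norm $\|\cdot\|_{2,\beta,\gamma}$ of \cite{BK}. Up to a factor independent of $\tau$, the latter is the $C^{2,\beta}$ norm in the metric $\chi$ with weight $\tau^{\gamma n}e^{-\gamma t_1}$ in place of $e^{-\gamma t}$. Here $t=2nP_{\tau_e}+t_1$, with $n$ an integer and $0\le t_1<2P_{\tau_e}$.

\begin{corollary}
For $\beta\in(0,1)$, $\gamma\in(1,2)$ and small $\tau$, the conclusions of Theorem \ref{main} hold with $d=\tau\hd$, $\zeta$ and $f$ satisfying the bounds of \cite[Theorem 7.1]{BK}:
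\[
|d|\le\varepsilon\tau,\qquad|\zeta|\le\underline C\tau,\qquad\|f\|_{2,\beta,\gamma}\le C\tau\le\tau^{15/16}.
\]
\end{corollary}

\begin{proof}
Apply the theorem with an exponent $\gamma'\in(\gamma,2)$. Since $e^{-2P_{\tau_e}}\le C\tau$, for small $\tau$ we have $e^{-\gamma't}\le\tau^{\gamma n}e^{-\gamma t_1}$. Now use Remark \ref{same}.
\end{proof}

\appendix

\section{Quadratic estimates}\label{app:quad}

Let $\widetilde X$ be an immersion of a disk whose differential is bounded in $C^4$ and whose metric is bounded below. Mean curvature is a smooth function of the first and second derivatives of an immersion, and $C^{0,\beta}$ is an algebra. So if $V$ is an $\R^3$-valued map which is small in $C^{2,\beta}$, then $\widetilde X+V$ is an immersion, and Taylor's formula gives
\begin{equation}\label{taylor}
\big\|H_{\widetilde X+V}-H_{\widetilde X}+\tfrac12(\Delta+|A|^2)(V\cdot N)-dH_{\widetilde X}(V^\top)\big\|_{C^{0,\beta}}\le C\|V\|^2_{C^{2,\beta}} .
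\end{equation}
The constants depend only on the assumed bounds.

\begin{proof}[Proof of Proposition \ref{nonlinear}]
The function $\cN(0)$ is supported in $\{a+1\le t\le a+4\}$. There we apply \eqref{taylor} to $Y_0$ and
\[
V=-\psi_{a+1}\zeta_{p,e}+\psi_{a+3}(Y_{\tau_e}-Y_0)=-\psi_{a+1}\zeta_{p,e}+O(\tau).
\]
This gives $\|\cN(0)+\cD\zeta\|_0\le C(\tau+|\zeta|^2)\le C\tau$.

Next fix $x\in M$. By Lemma \ref{delaunay}(1), the immersion $X/r(x)$ satisfies the bounds above uniformly on $B_x$, and $r(x)\ge ce^{-t(x)}$. The map $V=fN/r(x)$ has $C^{2,\beta}$ norm at most $Ce^{-(\gamma-1)t(x)}\|f\|_2$, which is small. So $X_f$ is an immersion. Its metric is comparable to that of $X$ and $f$ is bounded, so it is complete and proper. Rescaling \eqref{taylor} gives
\[
\|\cN(f)-\cN(0)-\cL f:C^{0,\beta}(B_x,\chi)\|\le\frac C{r(x)}\|f:C^{2,\beta}(B_x,\chi)\|^2\le Ce^{-\gamma t(x)}\|f\|_2^2 .
\]
Since $\|f\|_2^2\le\tau$, the proposition follows.
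\end{proof}

\section{A pre-embedded graph with a negative gap}\label{app:example}

Let $\Bu_j=(\cos\frac{j\pi}3,\sin\frac{j\pi}3,0)$, and let $l$ be a large integer. The vertices of the graph are the origin $o$ and the points $p_j=2l\Bu_j$, $0\le j\le5$. The edges and rays are:
\begin{itemize}
\item six spokes $e_j=op_j$, each of weight $2$;
\item five edges $p_jp_{j+1}$, $0\le j\le4$, of weights $(w_0,\dots,w_4)=(1,3,6,3,1)$;
\item two rays at $o$, with directions $\pm\Be_3$ and weight $1$;
\item one ray at each $p_j$, whose weight times direction is $2\Bu_j+w_{j-1}\Bu_{j+1}+w_j\Bu_{j-1}$, where $w_{-1}=w_5=0$.
\end{itemize}

\begin{prop}
This graph is flexible, central and pre-embedded. For every choice of the family $\Gamma(\hd,\ell)$, the tight pair $e_5,e_0$ has gap $-4$.
\end{prop}

\begin{proof}
The edge from $p_j$ to $p_{j\pm1}$ has direction $-\Bu_{j\mp1}$, so the graph is balanced. All edges have length $2l$. The ray at $p_j$ makes an angle less than $\pi/6$ with $\Bu_j$, because
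\[
3|w_{j-1}-w_j|<4+w_{j-1}+w_j\qquad(0\le j\le5).
\]
So these six rays lie outside the hexagon, in disjoint sectors, and have distinct directions. Each makes obtuse angles with the edges at its vertex. Distances between edges and rays with no common endpoint are positive and proportional to $l$. Hence the graph is pre-embedded for large $l$. It is flexible: we realize $\ell$ by laying out the five triangles in the plane, and we realize $\hd$ by changing one ray at each vertex.

Now take any family. The six consecutive pairs of spokes are tight. At $\sigma=0$ their directions subdivide a great circle, so the sum of the six angles has zero first variation. By Definition \ref{gapdef} the six gaps add up to twice the total weight of the spokes, which is $24$. By Lemma \ref{centers}(2), five of them add up to $2\sum w_j=28$.
\end{proof}

By Theorem \ref{main}, the surfaces we construct from this graph are not embedded. The same is true for small $\tau$ of \emph{every} CMC surface $X_f$ with
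\[
|\hd|\le\varepsilon,\qquad|\zeta|\le\underline C\tau,\qquad\|f\|_{2,\beta,\gamma}\le\tau^{15/16}.
\]
Indeed, $f$ and its derivatives are then $O(\tau^2)$ at bounded distance from the circles $t=4P_{\tau_e}$. The computation of Proposition \ref{balance}(1), made at these circles, gives \eqref{almost}. Then \eqref{force} and \eqref{ell} give $\hd=O(\tau|\log\tau|)$. Steps 3 and 4 above use nothing more. So the embeddedness assertion of \cite[Theorem 7.1]{BK} fails for this graph, and the hypothesis on the gaps in Theorem \ref{main} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{BK} C. Breiner and N. Kapouleas, \emph{Embedded constant mean curvature surfaces in Euclidean three-space}, Math. Ann. \textbf{360} (2014), 1041--1108; arXiv:1210.3394.

\bibitem{BK2} C. Breiner and N. Kapouleas, \emph{Complete constant mean curvature hypersurfaces in Euclidean space of dimension four or higher}, arXiv:1707.04008.

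\bibitem{Delaunay} C. Delaunay, \emph{Sur la surface de r\'evolution dont la courbure moyenne est constante}, J. Math. Pures Appl. \textbf{6} (1841), 309--320.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{JP} M. Jleli and F. Pacard, \emph{An end-to-end construction for compact constant mean curvature surfaces}, Pacific J. Math. \textbf{221} (2005), 81--108.

\bibitem{Kap90} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. (2) \textbf{131} (1990), 239--330.

\bibitem{Kap95} N. Kapouleas, \emph{Constant mean curvature surfaces constructed by fusing Wente tori}, Invent. Math. \textbf{119} (1995), 443--518.

\bibitem{Kleene} S. J. Kleene, \emph{Constant mean curvature surfaces with prescribed finite topologies}, arXiv:2309.08344.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

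\bibitem{KMP} R. Kusner, R. Mazzeo and D. Pollack, \emph{The moduli space of complete embedded constant mean curvature surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 120--137.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. \textbf{9} (2001), 169--237.

\bibitem{MPP} R. Mazzeo, F. Pacard and D. Pollack, \emph{The conformal theory of Alexandrov embedded constant mean curvature surfaces in $\R^3$}, arXiv:math/0110099.

\bibitem{Tr1} M. Traizet, \emph{Construction of constant mean curvature $n$-noids using the DPW method}, arXiv:1709.00924.

\bibitem{Tr2} M. Traizet, \emph{Opening nodes and the DPW method}, arXiv:1808.01366.

\bibitem{Tr3} M. Traizet, \emph{Opening nodes in the DPW method: co-planar case}, arXiv:2008.07461.

\bibitem{Wente} H. C. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. \textbf{121} (1986), 193--243.

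\end{thebibliography}

\end{document}
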